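\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bE{{\mathbf E}}
\def\bN{{\mathbf N}}
\def\bT{{\mathbf T}}
\def\fm{{\mathfrak m}}
\def\tphi{{\widetilde\varphi}}
\def\arsinh{\operatorname{arsinh}}
\def\pv{\operatorname{p.v.}}
\def\Dirac{{D\hspace{-7pt}\slash\,}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Prolate operator and explicit formula]{The prolate spheroidal operator and the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Moscovici found that the negative spectrum of the prolate spheroidal operator on $(\sqrt2,\infty)$ is counted by the two main terms of Riemann's formula for the zeros of zeta. We show that a smooth real potential of size $O(x^{3/2+\epsilon})$, hence of lower order, makes the ultraviolet agreement complete, with no change in the boundary conditions. The wave trace of the imaginary spectrum of the associated Dirac operator is the Riemann--Weil distribution, including the contribution of every prime, up to a smooth function which is flat at the origin. The exponent is optimal: no potential of size $O(x^{3/2})$ has this property. Both results are unconditional.
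\end{abstract}

\maketitle

\section{Introduction}

The prolate spheroidal operator
\begin{equation}
W=\partial_x(x^2-\lambda^2)\partial_x+(2\pi\lambda x)^2
\end{equation}
has a distinguished selfadjoint extension on the line, studied by Connes and Moscovici in \cite{CM}. On even functions which vanish in $(-\lambda,\lambda)$ it is the Sturm--Liouville operator in $L^2(\lambda,\infty)$ with boundary conditions
\begin{equation}\label{bc}
\lim_{x\to\lambda}(x^2-\lambda^2)\partial_x\xi=0,\quad
\lim_{x\to\infty}\big(\sin(2\pi\lambda x)\,\partial_x(x\xi)-2\pi\lambda\cos(2\pi\lambda x)\,x\xi\big)=0 .
\end{equation}
Take $\lambda=\sqrt2$ and write the negative eigenvalues as $-E_n^2/4$, $E_n>0$. The $\pm iE_n$ are the imaginary eigenvalues of a Dirac operator $2\Dirac$. The main result of \cite{CM}, Theorem 6.1, states that the counting function of the $E_n$ is
\begin{equation}\label{weyl}
N(E)=\frac E{2\pi}\Big(\log\frac E{2\pi}-1\Big)+O(1).
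\end{equation}
The argument there is semiclassical. A complete proof, with a Bohr--Sommerfeld rule for the large eigenvalues, was given by Taira, Willems and Wrochna \cite{TWW}. Ramis, Richard-Jung and Thomann \cite{RRT} showed that all the non-classical eigenvalues are negative.

The agreement with zeta in these works concerns the main terms only. Connes \cite{Cheat} computed the whole heat expansion of the zeros and showed that \eqref{weyl} accounts for its divergent part. The oscillations due to the primes are missing, as is stressed in \cite{TWW}, and a semilocal prolate operator designed to involve finitely many primes is proposed in \cite{CCM}. These finer features are all contained in the explicit formula \cite[Theorem 5.12]{IK}. Write the nontrivial zeros as $\frac12+i\gamma$ with $\gamma\in\C$, let $\theta$ be the Riemann--Siegel angular function and put $\widehat f(E)=\int f(t)e^{iEt}dt$. For $f\in C_c^\infty(\R)$,
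\begin{equation}\label{weil}
\sum_\gamma\widehat f(\gamma)=\sum_\pm\widehat f(\pm\tfrac i2)+\frac1\pi\int\widehat f(E)\theta'(E)\,dE-\sum_{n,\pm}\frac{\Lambda(n)}{\sqrt n}f(\pm\log n).
\end{equation}

We prove that all the singularities of \eqref{weil} are realized by one lower order perturbation of $W$. There is a smooth real potential $V$, with $V=O(x^{3/2+\epsilon})$ for every $\epsilon>0$, such that $W+V$ is selfadjoint under \eqref{bc} and its negative eigenvalues $-E_n^2/4$ satisfy
\begin{equation}\label{main}
\sum_n\big(\widehat f(E_n)+\widehat f(-E_n)\big)=\sum_\gamma\widehat f(\gamma)+\int f(t)\Phi(t)\,dt,\qquad f\in C_c^\infty(\R),
\end{equation}
where $\Phi\in C^\infty(\R)$ vanishes to infinite order at $0$ (Theorem \ref{thmmain}). In particular the smoothed local densities of the $E_n$ and of the zeros agree to all orders, and so do their heat expansions. We also prove that for $V=O(x^{3/2})$ these densities cannot agree even up to $o(1)$ (Theorem \ref{thmsharp}). Thus \eqref{main} can be achieved with $V=O(x^a)$ if and only if $a>3/2$. The potential is built from the primes, and nothing is assumed or concluded about the Riemann hypothesis.

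The construction rests on the fact that a term $x^{3/2}\cos(4\pi\lambda x\cosh g)$ acts, at every large energy, as a partially reflecting mirror at travel time $g$ from infinity. Two mirrors form a cavity, and we use one cavity for each factor of
\begin{equation}\label{euler}
\zeta(s)=\prod_p\prod_{i\ge0}\big(1+p^{-2^is}\big).
\end{equation}
The cavities move apart as the energy grows, so that the orbits joining two of them leave no singularity in the trace. Mirrors producing the periods $\log p$ were introduced by Sierra \cite{Si}, as delta potentials in a different model. Wu and Sprung \cite{WS} fitted potentials numerically to finitely many zeros. Suzuki \cite{Su} represents \eqref{weil} by a discrete spectrum on each interval where Weil's form is positive. Our tools are classical: the Landau--Zener formula \cite{Ze}, the Harris--Lutz transformation \cite{HL}, Szeg\H o's recursion, and the Gelfand--Levitan method in the form of spectral mappings \cite{FY}.

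Section \ref{sectsa} deals with selfadjointness. In Section \ref{sectpot} we construct a first potential, whose quantization rule is found in Section \ref{sectsemi}. In Section \ref{sectdarboux} an infinite Darboux process moves the eigenvalues by prescribed small amounts. This gives, in Section \ref{sectcount}, a result for general Euler products. Section \ref{sectzeta} contains the two main theorems and Section \ref{sectrems} some final remarks.

\section{The perturbed prolate wave operator}\label{sectsa}

We write $O(k^{a+})$ for a quantity which is $O(k^{a+\epsilon})$ for every $\epsilon>0$, and $\br k=(1+|k|^2)^{1/2}$. A smooth function $f$ is \emph{slow} if $(t\partial_t)^if=O(t^{0+})$ as $t\to\infty$, for all $i\ge0$. A statement holds \emph{in every half-strip} if for each $C$ it holds on $|\Im k|\le C$, $\Re k\ge C'$, with $C'$ large enough.

Put
\[
x=\lambda\cosh y,\qquad z=\pi\lambda^2e^y=2\pi\lambda x+O(1/x),\qquad u(y)=(\lambda\sinh y)^{1/2}\xi(x).
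\]
Then $-(W+V)$ is unitarily equivalent to the operator in $L^2((0,\infty),dy)$
\begin{equation}\label{liouville}
H=-\partial_y^2+q,\qquad q=\frac14-\frac1{4\sinh^2y}-(2\pi\lambda x)^2-V ,
\end{equation}
and $q=-z^2-V+O(1)$ for $y\ge1$. We say that $u$ has \emph{free asymptotics}, with coefficients $(A,B)$, if as $y\to\infty$
\[
z^{1/2}u=A\sin z+B\cos z+o(1),\qquad z^{-1/2}\partial_yu=A\cos z-B\sin z+o(1).
\]
A real $V\in C^\infty([\lambda,\infty))$ is \emph{admissible} if there are solutions of $Hu_i=\mu_iu_i$, $i=1,2$, $\mu_i\in\C$, having free asymptotics with linearly independent coefficient vectors.

\begin{lem}\label{sa}
If $V$ is admissible, the conditions \eqref{bc} define a selfadjoint operator $W_V$. Its spectrum is simple, discrete and unbounded on both sides. The condition at infinity means $B=0$.
\end{lem}

\proof
Put $v=z^{1/2}u$. The matrix $\mathcal V$ with columns $(v_i,\partial_zv_i)$ is bounded with bounded inverse for large $z$. If $(H-\mu)u=f\in L^2$, then $\mathcal V^{-1}(v,\partial_zv)$ solves a linear system with coefficients $O(z^{-2})$ and source $O(z^{-3/2}|f|)\in L^1(dz)$, so it converges. Hence all solutions, and all elements of the maximal domain, have free asymptotics. Both endpoints are therefore limit circle, and the second limit in \eqref{bc} is a nonzero multiple of $B$. The Lagrange bracket at infinity is the determinant of the coefficient vectors, so \eqref{bc} are separated selfadjoint conditions. Since infinity is oscillatory, the assertions follow from Sturm--Liouville theory \cite{Zettl}.
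\endproof

\section{Construction of the potential}\label{sectpot}

Until Section \ref{sectzeta} the parameter $\lambda>0$ is arbitrary. We fix a continuous real function $\vartheta$ on $[0,\infty)$ such that, for some constant $\vartheta_*$,
\begin{equation}\label{data1}
\vartheta(k)=\vartheta_0(k)+\vartheta_*+O(1/k),\qquad\vartheta_0(k)=k\log\frac{2k}{\pi\lambda^2}-k .
\end{equation}
We also fix pairs $(c_n,\ell_n)\in\C\times\R$ with
\begin{equation}\label{data2}
\sup|c_n|<1,\qquad0<\ell_1\le\ell_2\le\cdots\to\infty,\qquad\ell_n=O(n).
\end{equation}

The local model of a mirror is the Landau--Zener system. Let $\sigma_3=\operatorname{diag}(1,-1)$.

\begin{lem}\label{LZ}
For $\alpha\in\C$ the system
\[
\partial_sY=\bA Y,\qquad\bA=\begin{pmatrix}0&\alpha e^{is^2/2}\\ \bar\alpha e^{-is^2/2}&0\end{pmatrix},
\]
has fundamental matrices $Y_\pm=M(s,\alpha)\br s^{i|\alpha|^2\sigma_3}$ on $\pm s>0$, where $\det M=1$, $M(s,0)=1$, and $M-1$, $\nabla_\alpha M$ are $O(\br s^{-1})$ for bounded $\alpha$. Moreover
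\[
Y_-(0)^{-1}Y_+(0)=e^{\pi|\alpha|^2}\begin{pmatrix}1&r\\ \bar r&1\end{pmatrix},
\]
and $\alpha\mapsto r$ is a diffeomorphism of $\C$ onto the unit disk which commutes with rotations.
\end{lem}

\proof
For large $|s|$ the substitution $Y=(1+\sigma_3\bA/is)X$ replaces $\bA$ by $i|\alpha|^2\sigma_3/s+O(s^{-2})$. The Volterra equations at $\pm\infty$ give $Y_\pm$, smooth in $\alpha$, and the bounds. The $(1,1)$ entry of $Y_+$ is $e^{is^2/4}$ times a Weber function, and is asymptotic to $s^{i|\alpha|^2}$ for $-\pi\le\arg s\le0$ \cite{Ol}. This gives the diagonal entry $e^{\pi|\alpha|^2}$. Conjugation by $e^{it\sigma_3}$ shows that $r$ commutes with rotations, and the determinant gives $|r|^2=1-e^{-2\pi|\alpha|^2}$. The last assertion follows.
\endproof

We denote the inverse map by $\mathfrak a$, and put $\nu(r)=\pi|\mathfrak a(r)|^2=-\frac12\log(1-|r|^2)$.

\subsection{Reflection coefficients}
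The mirrors are indexed by $j\ge0$. Mirror $0$ serves to adjust the constant $\vartheta_*$. Choose $r_0\in(0,1)$ such that
\begin{equation}\label{hinf}
h_\infty:=\frac2\pi\,\nu(r_0)\arsinh\frac1{\sinh1}\equiv\frac\pi4-\vartheta_*\pmod\pi .
\end{equation}
Merge the pairs $(r_0^{2^i},2^i)$, $i\ge0$, into the list $(c_n,\ell_n)$. The new list $(c_n',\ell_n')$ satisfies \eqref{data2}. Fix $r_*$ with $\sup|c'_n|<r_*<1$. Fix also a smooth function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$, with $\chi'>0$ on $(0,2)$. The $n$th cavity consists of two mirrors with coefficients
\[
r_{2n-1}=r_*\chi(\tau-n),\qquad r_{2n}=r_*^{-1}c_n'\,\chi(\tau-n),
\]
where $\tau=\tau(k)$ is defined for large $k$ by
\begin{equation}\label{clock}
\sum_{j\ge1}\nu(r_j)=\sum_{i\ge1}(1-k^{-\beta_i}),\qquad\beta_i=\exp(-e^i).
\end{equation}
For $\tau\ge3$ the $\tau$-derivatives of the left side are bounded, and the first is bounded below. The right side is $\log\log\log k+O(1)$, and its derivatives in $\log k$ are $O(1/\log k)$. Thus $\tau$ is increasing, with
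\[
\tau\asymp\log\log\log k,\qquad(k\partial_k)^i\tau=O(1/\log k)\quad(i\ge1).
\]
Note that $e^{O(\tau^2)}=(\log k)^{o(1)}$. Finally we multiply all the $r_j$, $j\ge0$, by $\chi(k-k_*)$ with $k_*$ large, and put $\nu_j(k)=\nu(r_j(k))$.

\subsection{Positions}
Define
\[
G_0=k,\qquad G_{2n-1}=G_{2n-2}+k\tau(k),\qquad G_{2n}=G_{2n-1}+k\ell_n',\qquad g_j=\partial_kG_j .
\]
We use $G_j$ on the half-line where $k\ge k_*$ and $j\le J(k):=\lfloor2\tau(k)\rfloor+4$, which contains the support of $r_j$. There, uniformly in $j$ and for each $i\geq1$,
\begin{equation}\label{gj}
1\le g_j=O(\tau^2),\quad(k\partial_k)^ig_j=O(\tau/\log k),\quad g_{j+1}-g_j\ge\ell_1',\quad g_1\ge\tau .
\end{equation}
Hence $z_j(k)=k/\sinh g_j(k)$ is increasing. Let $\kappa_j(z)$ be its inverse function. Put
\[
P(z,k)=\sqrt{1+k^2/z^2},\qquad S(z,k)=\sqrt{z^2+k^2}-k\arsinh(k/z),
\]
so that $\partial_zS=P$ and $\partial_kS=-\arsinh(k/z)$. The phase and the frequency of mirror $j$ are
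\[
\psi_j(z)=2S(z,\kappa_j)+2G_j(\kappa_j),\qquad\omega_j=\psi_j'=2P(z,\kappa_j)=2\cosh g_j(\kappa_j).
\]
By \eqref{gj}, $g_j$ changes by $o(1)$ when $k$ is multiplied by $e^{O(\tau^2)}$. For $k_*$ large we therefore have
\begin{equation}\label{freq}
\omega_j\ge3,\qquad|\omega_j-\omega_l|\ge3\quad(j\ne l),\qquad|z\omega_j'|\le1/10 .
\end{equation}

\subsection{The potential}
Let
\begin{equation}\label{Q}
\begin{gathered}
Q=\sum_j2\Re\big(a_je^{i\psi_j}\big)+Q_*,\qquad Q_*=\sum_j\frac{2|a_j|^2}{\omega_j^2-4}+2h',\\
|a_j|^2=\frac{4\,\nu_j(\kappa_j)\,\omega_j\kappa_j\kappa_j'}{\pi z^2},
\end{gathered}
\end{equation}
with $a_j=0$ where $\kappa_j$ is not defined. At a given $z$ only $O(\tau(z))$ terms are nonzero. The arguments of the $a_j$ will be chosen in Proposition \ref{transfer}. The function $h$ is given by the next lemma, in which $d$ will turn out to be the mean phase shift per unit length. Let $z_*$ be the value of $z$ at $y=1$.

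\begin{lem}\label{drift}
There is a real slow function $h$, with limit $h_\infty$ at infinity, such that
\[
d(z,k):=\frac{Q_*}{2P}+\sum_j\frac{|a_j|^2}{P(4P^2-\omega_j^2)}\quad\text{satisfies}\quad\pv\int_{z_*}^\infty d\;dz=h_\infty+O(1/k).
\]
\end{lem}

\proof
With $\kappa=\kappa_j(z)$ one has $4P^2-\omega_j^2=4(k^2-\kappa^2)/z^2$. The two terms of $d\,dz$ containing $a_j$ add up to $\frac2\pi\nu_j(\kappa)\,d\kappa$ times
\begin{equation}\label{kernel}
\frac{k^2}{\kappa(k^2-\kappa^2)}\sqrt{\frac{z^2+\kappa^2}{z^2+k^2}}
=\frac k{k^2-\kappa^2}+\int_0^z\frac{t}{\kappa\sqrt{t^2+\kappa^2}}\,d\pi_k(t),
\end{equation}
where $d\pi_k(t)=k^2(t^2+k^2)^{-3/2}dt=d\big(1/P(t,k)\big)$. The identity is checked by differentiating in $z$ at fixed $\kappa$.

The last term of \eqref{kernel} contributes $\int_0^\infty h_0\,d\pi_k$, where
\[
h_0(t)=\frac2\pi\sum_j\int_{z_j(\kappa)>t}\frac{\nu_j(\kappa)\,t\,d\kappa}{\kappa\sqrt{t^2+\kappa^2}} .
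\]
This function is slow, as one sees in the variable $\kappa/t$. For large $t$ its term $j=0$ equals $h_\infty$. The sum of the other terms is $O(\tau(t)e^{-\tau(t)})$, because $g_1\ge\tau$.

For the first term of \eqref{kernel} we use \eqref{clock} and the formula
\[
\frac2\pi\pv\int_0^\infty\frac{k\,\kappa^{-\beta}d\kappa}{k^2-\kappa^2}=k^{-\beta}\tan\frac{\pi\beta}2\qquad(0\le\beta<1).
\]
A bounded range of $\kappa$ contributes $O(1/k)$. We obtain $\int_0^\infty h_1\,d\pi_k+O(1/k)$, with
\[
h_1(t)=-\sum_iC_i^{-1}\tan(\pi\beta_i/2)\,t^{-\beta_i},\qquad C_i=\int_0^\infty t^{-\beta_i}d\pi_1(t).
\]
This function is slow and tends to $0$. Take $h=h_0+h_1$. The remaining term of the integral is
\[
\int_{z_*}^\infty\frac{h'}P\,dz=h_\infty-\int_0^\infty h\,d\pi_k+O(1/k),
\]
and the lemma follows.
\endproof

Let $H_0=-\partial_y^2+q_0$, where $q_0$ is smooth and real on $(0,\infty)$ and
\begin{equation}\label{q0}
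q_0=b-\frac1{4\sinh^2y}\quad(y\le1),\qquad q_0=b-z^2+z^2Q\quad(y\ge2).
\end{equation}
The additive constant $b$ is $0$ for the moment.

\section{Semiclassical approximation}\label{sectsemi}

For $y\ge1$ and $v=z^{1/2}u$, the equation $H_0u=k^2u$ reads $\partial_z^2v+(P^2-Q+O(z^{-2}))v=0$. Let $k$ be large and real. We vary the constants in $v=P^{-1/2}(Y_1e^{iS}+Y_2e^{-iS})$. Since $P^{1/2}\partial_z^2P^{-1/2}=O(z^{-2})$, we get
\begin{equation}\label{system}
\partial_zY=\frac{Q+O(z^{-2})}{2iP}\,\bN Y,\qquad\bN=\begin{pmatrix}1&e^{-2iS}\\-e^{2iS}&-1\end{pmatrix}.
\end{equation}
Let $U(z)$ be the fundamental matrix with $U(z_*)=1$.

\begin{prop}\label{transfer}
The arguments of the $a_j$ can be chosen so that the $z^{1/2}a_j$ are slow, uniformly in $j$, the limit $U(\infty)$ exists, and
\[
U(\infty)^{-1}=e^{ih_\infty\sigma_3}\,\bT_J\cdots\bT_1\bT_0+O(k^{-1/2+}),\quad
\bT_j=e^{\nu_j}\begin{pmatrix}1&r_je^{2iG_j}\\ \bar r_je^{-2iG_j}&1\end{pmatrix}.
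\]
Moreover $\|U(z)\|=1+O(k^{-1/2+})$ for $z\le z_J(k)/2$, and $\|U(z)\|\le e^{O(\tau(k))}$ for all $z$.
\end{prop}

\proof
Put $p=k+z$. Call a matrix function $\bE$ \emph{negligible} if on every subinterval of every dyadic interval
\[
\int\|\bE\|\,dz=O(p^{0+}),\qquad\int\bE\,dz=O(p^{-1/2+}).
\]
The substitution $Y=(1+\int\bE)X$, made on each dyadic interval, shows that the propagators of a negligible system are $1+O(k^{-1/2+})$ and converge at infinity. The class is stable under multiplication by bounded matrices whose variation on dyadic intervals is $O(p^{0+})$. In Steps 1 and 2 we assume that the $z^{1/2}a_j$ are uniformly slow.

\emph{Step 1: nonresonant terms.} The terms of \eqref{system} linear in $a_j,\bar a_j$ have phases $\pm\psi_j$, $\pm(\psi_j+2S)$ and $\pm\Psi_j$, where $\Psi_j=\psi_j-2S$. Only the last is stationary. Its derivative $2P(z,\kappa_j)-2P(z,k)$ vanishes exactly at $z=z_j(k)$, and there
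\[
\Psi_j=2G_j(k),\qquad\Psi_j''=2k\kappa_j'/(z^2P).
\]
For $j\le J$ let $\chi_j$ be a fixed bump function of $z/z_j(k)$, equal to $1$ near $1$. By \eqref{gj} we can take the supports disjoint. For $j>J$ put $\chi_j=0$; in this case $\kappa_j\ge2k$ on the support of $a_j$.

Let $\bA_1$ be the sum of the terms with phases $\pm\Psi_j$, multiplied by $\chi_j$, and let $\bA_2$ be the rest of the linear terms. The phases in $\bA_2$ have derivatives bounded away from $0$. Define $\bB$ by replacing each term $ce^{i\Psi}$ of $\bA_2$ with $ce^{i\Psi}/i\Psi'$. Then
\[
\bA_1,\ \bA_2,\ \bB=O(z^{1/2}p^{-1+}),\qquad\partial_z\bB=\bA_2+O(z^{-1/2}p^{-1+}).
\]
The substitution $Y=(1+\bB)X$ gives a system with matrix $\bA_1+\bE+O(z^{-1/2}p^{-1+})$. The error is negligible, and
\[
\bE=\frac{Q_*}{2iP}\bN+\bA_2\bB+[\bA_1,\bB].
\]
Multiplying out, one finds that the terms of $\bE$ whose phases cancel identically add up to
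\[
-i\sigma_3\bigg(\frac{Q_*}{2P}+\sum_j\frac{|a_j|^2}{4P^2}\Big(\frac1{2P+\omega_j}+\frac{1-\chi_j^2}{2P-\omega_j}\Big)\bigg).
\]
The other terms have amplitudes whose size and dyadic variation are $O(p^{-1+})$. Their phases are $\pm\psi_j\pm\psi_l$ on the diagonal, and $\pm2S$ or $\pm2S\pm\psi_j\pm\psi_l$ off the diagonal. By \eqref{freq} the first derivative of the phase is at least $1/2$ in modulus, except possibly for off-diagonal terms in the region $P\ge5/4$. In that region the second derivative is at least $1/(2z)$ in modulus. Van der Corput's estimates show that all these terms are negligible.

\emph{Step 2: resonances.} On the support of $\chi_j$ define an increasing coordinate $s$ by $\Psi_j=2G_j(k)+s^2/2$. Then $s'\asymp(\omega_j/z)^{1/2}$, and $\bA_1dz=\bA\,ds$ with $\bA$ as in Lemma \ref{LZ} and
\[
\alpha=\frac{\chi_ja_je^{2iG_j(k)}}{2iPs'},\qquad\alpha=O(1),\qquad\partial_z\alpha=O(k^{-1+}).
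\]
Substitute $X=M(s,\alpha)Z$ on these supports and $X=Z$ elsewhere. Both $M^{-1}\bE M-\bE$ and the terms containing $\partial_z\alpha$ are $O(k^{-1+}\br s^{-1})$, so their $L^1$ norm is $O(k^{-1/2+})$. The matrix $\bA_1$ is replaced by $i|\alpha|^2ss'\br s^{-2}\sigma_3$. Since $ss'=\omega_j-2P$, we find, away from the points $z_j$,
\[
\partial_zZ=(-i\tilde d\sigma_3+\text{negligible})Z,\qquad\tilde d=d+\sum_j\frac{|\alpha|^2s'}{s(1+s^2)} .
\]
The poles cancel in $\tilde d$. At $z_j$ one has $Z(z_j-)=Y_-(0)^{-1}Y_+(0)Z(z_j+)$.

\emph{Step 3: choice of the arguments.} Put $\cD(z,k)=\int_z^\infty\tilde d$. It depends on the $|a_j|$ only, and its dyadic variation is $O(p^{0+})$. Since $\partial_s|\alpha|^2=O(k^{-1/2+})$, Lemma \ref{drift} gives
\[
\cD(z_*,k)=h_\infty+O(k^{-1/2+}).
\]

We claim that $\cD_j(k)=\cD(z_j(k),k)$ is slow, uniformly in $j\le J$. The term $\int h'/P$ is slow. In the contribution of mirror $l$ use the variable $t=\kappa_l/k$, in which the lower limit of integration has a slow logarithm. By the left side of \eqref{kernel}, away from $t=1$ the integrand and its derivatives $(k\partial_k)^i$ are $O((k+kt)^{0+}\br t^{-3})$. Near $t=1$ one has $s=\sqrt k\,\hat s$, where $\hat s/(t-1)\asymp1$ is smooth in $t$ and slow in $k$. Up to a term with the previous bounds, the integrand there is $-|\alpha|^2k\hat s\,\partial_t\hat s/(1+k\hat s^2)$. Its derivatives $(k\partial_k)^i$ are $O(k^{0+}/(|t-1|+k^{-1/2}))$. Integration in $t$ proves the claim.

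We may therefore define
\[
a_j(z_j(k))=2iP\sqrt{\Psi_j''}\;\mathfrak a(r_j(k))\,e^{2i\cD_j(k)},
\]
with $P$ and $\Psi_j''$ evaluated at $(z_j(k),k)$. This has the modulus prescribed in \eqref{Q}, and $z^{1/2}a_j$ is slow. With this choice $e^{-i\cD\sigma_3}Z$ solves a negligible system, and is multiplied by $\bT_j$ when $z$ decreases through $z_j$. There are $O(\tau)$ such jumps, each of bounded norm, and the proposition follows.
\endproof

Define $F(k)$ by $\bT_J\cdots\bT_0\binom1{-1}=e^{\sum\nu_j}\binom F{-\bar F}$. For locally integrable functions of polynomial growth, defined for large $k>0$, we write $f_1\simeq_Tf_2$ if the Fourier transform of $f_1-f_2$, extended by zero, is smooth on $(-2T,2T)$. This does not depend on the values on a bounded set.

\begin{lem}\label{szego}
There is a continuous branch $\log F=O(\tau)$ such that, for every $T>0$,
\[
\arg F\simeq_T\sum_{\ell_n\le T}\arg\big(1+c_ne^{2i\ell_nk}\big).
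\]
\end{lem}

\proof
Put $w_0=e^{2ik}$ and $w_j=e^{2i(G_j-G_{j-1})}$. Applying the $\bT_j$ in turn gives Szeg\H o's recursion
\[
\log F=\sum_{j=0}^J\log(1-r_jw_jb_{j-1}),\qquad b_{-1}=1,\qquad b_j=\frac{w_jb_{j-1}-\bar r_j}{1-r_jw_jb_{j-1}} .
\]
Regard the $w_j$ as independent variables. On the closed unit polydisk $|b_j|\le1$, and the $|r_j|$ are bounded away from $1$. By induction $\log F$ is holomorphic and $O(J)$ when $w_j,r_j,\bar r_j$ vary independently within a distance $C^{-J}$ of such values. By Cauchy's inequalities the Taylor expansion $\log F=\sum_mF_m(k)w^m$ satisfies, for all $N$ and $i$,
\[
\sum_m\br m^N|(k\partial_k)^iF_m|\le e^{O(J^2)}=O(k^{0+}).
\]
Now $w^m=e^{i\Gamma_m}$, where
\[
\Gamma_m=2k(L_m+N_m\tau),\qquad L_m=m_0+\sum m_{2n}\ell_n',\qquad N_m=\sum m_{2n-1}.
\]
If $N_m\ge1$ or $L_m>T$, then $\Gamma_m'\ge2T$ as soon as $\tau\geq T$. Also $\partial_k^i\Gamma_m=O(|m|k^{1-i})$ for $i\ge2$. Each integration by parts thus gains $k^{-1+}$, and the sum of these terms is $\simeq_T0$.

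The remaining terms are finite in number, and are found by setting all the $w_{2n-1}$ equal to $0$. Then $b_{2n-1}=-\bar r_{2n-1}$, and $\log F$ becomes
\[
\log(1-r_0w_0)+\sum_n\log\big(1+c_n'\chi(\tau-n)^2w_{2n}\big).
\]
For each $n$ the factor $\chi(\tau-n)$ is eventually $1$. The pairs merged into the list cancel the first term, because $(1-t)\prod_{i\ge0}(1+t^{2^i})=1$.
\endproof

By Proposition \ref{transfer}, and since $S=z+o(1)$ at infinity, $H_0$ corresponds through \eqref{liouville} to an admissible potential which is $O(x^{3/2+})$. We now allow any real $b$ in \eqref{q0}. Let $\varphi(y,k)$ be the solution of $H_0\varphi=k^2\varphi$ with $\varphi\sim\sqrt y$ at $0$. It is entire in $k^2$. Primes on solutions denote $\partial_y$. Put
\[
p_k=\br k+z,\qquad m_k=p_k^{-1/2}\min(z,\br k)^{|\Im k|}.
\]

\begin{lem}\label{phase}
$(i)$ In every horizontal strip, uniformly in $y>0$,
\[
|\varphi|+p_k^{-1}|\varphi'-\tfrac12\varphi\coth y|=O(\br k^{0+}m_k).
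\]
$(ii)$ The large eigenvalues $k_n^2$ of $H_0$ are given by $\Theta(k_n)=n\pi$, where $\Theta$ is real analytic and
\[
\Theta=\vartheta-\arg F+O(k^{-1/2+}),\qquad\tfrac12\le\Theta'=O(k^{0+}).
\]
Moreover $\rho_n:=\|\varphi(\cdot,k_n)\|^{-2}=\varpi(k_n)/\Theta'(k_n)$, where $\varpi(k)=\pi k\tanh\pi\sqrt{k^2-b}$.\newline
$(iii)$ The function $R=e^{2i\Theta}$ is holomorphic in the upper half of every half-strip, where
\[
|R|\le e^{-\Im k},\qquad R=O(|k|^{-2\Im k+}).
\]
On the segments $[K,K+i]$ with $K$ real and $R(K)=-1$, one has $(1-R)^{-1}=O(K^{0+})$.
\end{lem}

\proof
We take $b=0$; the general case follows by substituting $\sqrt{k^2-b}$ for $k$ in the estimates below. We may assume that $k_0=\Re k$ is large and positive. On $(0,1]$ one has $\varphi=\sqrt{\sinh y}\,P_{-1/2+ik}(\cosh y)$, and $(i)$ is the Bessel approximation of the Legendre function \cite{Ol}.

For $y\ge1$ use the variables of \eqref{system} for $k_0$. The system acquires the term $-(k^2-k_0^2)\bN/(2iPz^2)$. The matrix $U^{-1}\bN U$ has square zero and norm at most $2\|U\|^2$, so its numerical radius is at most $\|U\|^2$. Hence $\log|U^{-1}Y|$ varies on $[z_*,z]$ by at most
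\[
\int_{z_*}^z\frac{|k^2-k_0^2|}{2Pz^2}\|U\|^2dz\le|\Im k|\log\min(z,k_0)+e^{O(\tau)}.
\]
Here we used Proposition \ref{transfer} and $\int_z^\infty k_0\,dz/(Pz^2)=\arsinh(k_0/z)$, which is $O(\tau^2)$ at $z=z_J/2$. This proves $(i)$.

The connection formula for Legendre functions gives $\varphi=\eta_++\eta_-$, where on $[\frac12,1]$ the solutions $\eta_\pm$ are
\begin{equation}\label{jost}
\eta_\pm=\frac{\Gamma(\pm ik)}{\sqrt{2\pi}\,\Gamma(\frac12\pm ik)}\,e^{\pm iky}\,{}_2F_1\Big(\frac12,\frac12;1\mp ik;\frac1{1-e^{2y}}\Big).
\end{equation}
One has $\eta_-\eta_+'-\eta_-'\eta_+=\frac i\pi\coth\pi k$. Let $u_\infty=C_+\eta_++C_-\eta_-$ be the solution with $(A,B)=(1,0)$, and put $R=C_-/C_+$. For real $k$ we have $C_-=\overline{C_+}$, so that $R=e^{2i\Theta}$ with $\Theta$ real. The eigenvalues correspond to $R=1$. Differentiating in $k$ the Wronskian $\frac i\pi C_+(1-R)\coth\pi k$ of $\varphi$ and $u_\infty$ gives the formula for $\rho_n$.

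At $y=1$ one has $S=ky-\vartheta_0+O(1/k)$. Proposition \ref{transfer}, applied to $Y(\infty)=\frac1{2i}\binom1{-1}$, gives $\log|C_+|=O(\tau)$ and
\[
\Theta\equiv-\arg C_+\equiv\vartheta_0+\frac\pi4-h_\infty-\arg F+O(k^{-1/2+})\pmod\pi .
\]
By \eqref{hinf}, one branch of $\Theta$ has the asymptotics stated in $(ii)$. The argument for $(i)$ also gives $C_\pm=O(|k|^{|\Im k|+})$. By Cauchy's inequalities on disks of radius $1/\log|k|$, it follows that $\partial_kR=O(|k|^{0+})$ in $|\Im k|\le|k|^{-\epsilon}$, for each $\epsilon>0$.

Let $\Im k>0$. By Green's formula $\fm=u_\infty'/u_\infty$ has positive imaginary part. Put $\fm_\pm=\eta_\pm'/\eta_\pm$. At any point $y$ where $\Im\fm_-<0$,
\begin{equation}\label{disk}
|R|=\Big|\frac{\eta_+}{\eta_-}\Big|\,\Big|\frac{\fm-\fm_+}{\fm-\fm_-}\Big|\le\Big|\frac{\eta_+}{\eta_-}\Big|\Big(1+\frac{|\fm_+-\overline{\fm_-}|}{|\Im\fm_-|}\Big).
\end{equation}
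Since $\overline{\eta_-(k)}=\eta_+(\bar k)$, taking $y=1$ in \eqref{jost} gives $|R|\le e^{-(2+O(1/k))\Im k}$. Together with the bound on $\partial_kR$, this proves the bounds on $\Theta'$ and on $(1-R)^{-1}$.

Finally we use \eqref{disk} at $y_1=(1-\epsilon)\log|k|$. As $\partial_y^iq_0=O(z^{2+i+})$, the WKB recursion gives real functions $\mathsf p_n(y)=O(z^{2n+})$ such that
\[
\mathsf p^{-1/2}\exp\Big(\pm i\int_1^y\mathsf p\Big),\qquad\mathsf p=k+\sum_{n=1}^N\mathsf p_nk^{1-2n},
\]
solve the equation on $[1,y_1]$ up to an error $O(|k|^{2-2N\epsilon})$ in the potential. By \eqref{jost}, $\fm_\pm(1)$ have complete expansions in $1/k$. These are necessarily the WKB expansions, since the Riccati equation determines them. All solutions grow on $[1,y_1]$ by at most a fixed power of $|k|$. For $N$ large, variation of constants thus shows that $\eta_\pm$ are multiples of the WKB functions up to factors $1+o(1)$, and likewise for the derivatives. Hence $\fm_\pm(y_1)\sim\pm ik$, and $\Im\mathsf p=(1+o(1))\Im k$ gives $|R|\le Ce^{-(2+o(1))y_1\Im k}$.
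\endproof

Extend the numbering of $(ii)$ to all the eigenvalues $\mu_n$, $n\in\Z$, of $H_0$, in increasing order. Changing $b$ translates this sequence. We fix $b$ so that $\mu_0<0<\mu_1$.

\section{The Darboux process}\label{sectdarboux}

We now change $\Theta$ exactly, by a prescribed function of the size of the error in Lemma \ref{phase}.

\begin{prop}\label{darboux}
Let $\delta$ be entire, real on $\R$, and $O(|k|^{-1/2+})$ in every half-strip. Put $\widetilde\Theta=\Theta+\delta$, and define $\tilde k_n$ for large $n$ by $\widetilde\Theta(\tilde k_n)=n\pi$. There is $n_0\geq1$ with the following property. For every rapidly decreasing real sequence $(\epsilon_n)_{n>n_0}$ with $\sum|\epsilon_n|k_n^{1/2}\le1$, there is an admissible $V=O(x^{3/2+})$ such that the spectrum of $H$ consists of
\[
\mu_n\quad(n\le n_0),\qquad(\tilde k_n+\epsilon_n)^2\quad(n>n_0).
\]
\end{prop}

\proof
The function $\widetilde R=Re^{2i\delta}$ satisfies the estimates of Lemma \ref{phase} $(iii)$, with $e^{-\Im k/2}$ in place of $e^{-\Im k}$. Define $K$ by $\Theta(K)=(n_0+\frac12)\pi$, and let $\Gamma$ be the boundary of $\{\Re l\ge K,\ |\Im l|\le1\}$. The function $\Omega=\varpi\,(\cot\widetilde\Theta-\cot\Theta)$ is meromorphic in every half-strip and has only real poles. The first term has residue $\tilde\rho_n=\varpi(\tilde k_n)/\widetilde\Theta'(\tilde k_n)=O(k_n)$ at $\tilde k_n$, and the second has residue $-\rho_n$ at $k_n$. By Lemma \ref{phase},
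\begin{equation}\label{Omega}
\Omega(l)=O\big(|l|^{1/2-2|\Im l|+}\big)
\end{equation}
on $\Gamma$, uniformly in $K$, and also for $|\Im l|\ge1$ in every half-strip. With $k_n^*=\tilde k_n+\epsilon_n$, put
\[
\sigma(G)=\frac1{2\pi i}\int_\Gamma G\,\Omega\,dl+\sum_{n>n_0}\tilde\rho_n\big(G(k_n^*)-G(\tilde k_n)\big).
\]
Write the $n$th term of the sum as a Cauchy integral over the circle $|l-\tilde k_n|=1/\log k_n$. Then $\sigma$ is a complex measure. By \eqref{Omega} the ends of $\Gamma$ can be moved away from the real axis. This extends $\sigma$ to entire functions which grow at most like a fixed power of $l$ in all horizontal strips.

\emph{Step 1: the main equation.} Define
\[
D_y(k,l)=\int_0^y\varphi(\cdot,k)\varphi(\cdot,l)=\frac{\varphi(y,k)\varphi'(y,l)-\varphi'(y,k)\varphi(y,l)}{k^2-l^2},
\]
and $(\cK_yG)(k)=\sigma(D_y(k,\cdot)G)$. Let $k$ lie in a strip, with $\Re k\ge0$, and $l$ in the support of $\sigma$. We apply Lemma \ref{phase} $(i)$ to the integral if $|k-l|\le1$, and to the quotient otherwise. This gives
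\[
|D_y(k,l)|\le(\br k\br l)^{0+}\frac{p_l\,m_km_l}{|l|\br{k-l}} ,
\]
where constants are omitted. Therefore
\begin{equation}\label{Kbound}
|\cK_yG(k)|\le\br k^{0+}m_k\int\frac{|G(l)|}{m_l}\,\frac{d\sigma_z(l)}{|l|\br{k-l}},\qquad d\sigma_z=|l|^{0+}p_lm_l^2\,|d\sigma|.
\end{equation}
On $\Gamma$ one has
\[
d\sigma_z\le|l|^{1/2+}\min(1,z/|l|)^{2|\Im l|}|dl|,
\]
and the $n$th circle has $\sigma_z$-mass $O(|\epsilon_n|k_n^{1+})$. So $\cK_y$ has norm $O(K^{-1/2+})$ on the functions on the support of $\sigma$, normed by $\sup|G(l)|/(|l|^{1/4}m_l)$.

The same holds for the norm $\sup|G(l)|/(|l|^{1/4}p_lm_l)$. Indeed the extra factor $p_l/p_k$ is bounded on the vertical part of $\Gamma$, is absorbed by $\min(1,z/|l|)^2$ on the horizontal parts, and is $O(\br{k-l})$ on the circles. We fix $n_0$ so that both operator norms are at most $1/2$, for all $y$ and all $(\epsilon_n)$.

Let $\tphi$ be the solution of
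\begin{equation}\label{GL}
(1+\cK_y)\tphi(y,\cdot)=\varphi(y,\cdot).
\end{equation}
The equation extends $\tphi$ to an entire function of $k^2$, real for real $k^2$. By \eqref{Kbound}, $\tphi=O(\br k^{0+}m_k)$ in every strip.

\emph{Step 2: the new equation.} For bounded $y$, each $x$-derivative of $\varphi/\sqrt{\sinh y}$ grows at most like a fixed power of $k$ in all strips. Moving the contour, we see that $\cF(y_1,y_2)=\sigma(\varphi(y_1,\cdot)\varphi(y_2,\cdot))$ is $(\sinh y_1\sinh y_2)^{1/2}$ times a smooth function of $(x_1,x_2)\in[\lambda,\infty)^2$.

One has $\cK_y=\mathcal I\mathcal J$, where $\mathcal If=\int_0^yf\varphi$ and $(\mathcal JG)(y_1)=\sigma(\varphi(y_1,\cdot)G)$. The operator $\mathcal J\mathcal I$ on $L^2(0,y)$ has kernel $\cF$. Hence $1+\cF$ is invertible there, and
\[
\tphi=\varphi-\mathcal I(1+\cF)^{-1}\cF(y,\cdot).
\]
By Fredholm theory $\tphi/\sqrt{\sinh y}$ is smooth in $x\ge\lambda$, with polynomial bounds in $k$ for its derivatives. It also follows that $1+\cK_y$ is injective on functions with such bounds.

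Put $\varkappa(y)=\sigma(\varphi\tphi)$, which is $\sinh y$ times a smooth real function of $x$. Differentiating \eqref{GL} and using the quotient formula for $D_y$, we get
\begin{align*}
(1+\cK_y)\tphi'&=\varphi'-\varkappa\varphi,\\
(1+\cK_y)\tphi''&=\varphi''-\varkappa'\varphi-\varkappa\varphi'-\sigma(\varphi\tphi')\varphi,\\
(1+\cK_y)(k^2\tphi)&=k^2\varphi+\varkappa\varphi'-\sigma(\varphi'\tphi)\varphi .
\end{align*}
The sum of the last two lines shows that
\[
-\tphi''+q\tphi=k^2\tphi,\qquad q=q_0-2\varkappa'.
\]
The corresponding potential $V$ is real and smooth on $[\lambda,\infty)$, and $\tphi$ satisfies the boundary condition at $\lambda$.

\emph{Step 3: size of the potential.} Let $y\ge1$. We have $|\varkappa|\le\int p_l^{-1}d\sigma_z=O(z^{1/2+})$. The equation for $\tphi'$, the second norm of Step 1 and \eqref{Kbound} then give $\tphi'=O(\br k^{0+}p_km_k)$. Thus
\[
|\varkappa'|=|\sigma(\varphi'\tphi+\varphi\tphi')|\le\int d\sigma_z=O(z^{3/2+}),
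\]
and $V=O(x^{3/2+})$.

\emph{Step 4: behavior at infinity.} Let $A(k),B(k)$ be the coefficients of the free asymptotics of $\varphi$. The operator $\cK_\infty$ has norm at most $1/2$ for the limiting weight $|l|^{1/4}\br l^{|\Im l|}$. Define $\widetilde A=(1+\cK_\infty)^{-1}A$ and $\widetilde B=(1+\cK_\infty)^{-1}B$.

Let $y\to\infty$ along a sequence on which $z$ converges modulo $2\pi$. The functions $z^{1/2}\tphi$ and $z^{-1/2}\tphi'$ of $k$ form normal families. The bounds of Step 1 allow passage to the limit in their equations by dominated convergence, and $\varkappa=o(z)$. The limiting equations have unique solutions, so $\tphi$ has free asymptotics with coefficients $(\widetilde A,\widetilde B)$. For $k^2\notin\R$, Green's formula shows that the coefficient vectors of $\tphi$ and of its complex conjugate are independent. Hence $V$ is admissible, and the eigenvalues of $H$ are the zeros of $\widetilde B$ as a function of $k^2$.

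\emph{Step 5: the spectrum.} It remains to show that $\widetilde B=B\Pi$, where
\[
\Pi(k)=\prod_{n>n_0}\frac{k^2-k_n^{*2}}{k^2-k_n^2}.
\]
We have $k_n^*-k_n=O(k_n^{-1/2+})$ and $\Theta'=O(k^{0+})$. So $\Pi=1+O(|k|^{-1/2+})$ for $|\Im k|\ge1/\log|k|$, and also on the circles $|k|=K'$ with $R(K')=-1$. By the maximum principle $B\Pi=O(|k|^{|\Im k|+})$ in $|\Im k|\le1$. By Cauchy's formula
\[
\Pi(k)-1=\lim_{K'\to\infty}\sum_{K<k_n<K'}\frac{\Pi_n}{k^2-k_n^2},
\]
where the $\Pi_n$ are the residues in the variable $k^2$.

Since $B(k_n)=0$, the function $D_\infty(k,k_n)$ is a multiple of $B(k)/(k^2-k_n^2)$. Its value at $k=k_n$ is $1/\rho_n$. Hence
\[
\rho_nD_\infty(k,k_n)\,(B\Pi)(k_n)=\frac{B(k)\,\Pi_n}{k^2-k_n^2}.
\]
We compute $\cK_\infty(B\Pi)$ by residues, closing $\Gamma$ along $\Re l=K'$, where the integrand is $O(K'^{-3/2+})$. The terms at $\tilde k_n$ cancel in $\sigma$, and $B\Pi$ vanishes at $k_n^*$. We get $\cK_\infty(B\Pi)=-B(\Pi-1)$, which means that $\widetilde B=B\Pi$.
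\endproof

\section{Counting function and Dirac operators}\label{sectcount}

\begin{thm}\label{general}
Assume \eqref{data1} and \eqref{data2}. There is an admissible $V=O(x^{3/2+})$ such that $W_V$ is invertible and the number $\mathcal N(k)$ of its eigenvalues in $[-k^2,0)$ satisfies $\pi\mathcal N=\vartheta+O(\log\log\log k)$ and, for every $T>0$,
\[
\pi\mathcal N(k)\simeq_T\vartheta(k)-\frac\pi2-\sum_{\ell_n\le T}\arg\big(1+c_ne^{2i\ell_nk}\big).
\]
\end{thm}

\proof
Let $\mathcal E=\Theta-\vartheta+\arg F=O(k^{-1/2+})$ for large $k$, and $\mathcal E=0$ elsewhere. Take $\varrho$ real and even, with $\widehat\varrho\in C_c^\infty(\R)$ equal to $1$ near $0$. Put
\[
\delta(k)=-\int\mathcal E(l)\,\sqrt{\log l}\;\varrho\big(\sqrt{\log l}\,(k-l)\big)\,dl .
\]
Since $e^{C\sqrt{\log l}}=O(l^{0+})$, the Paley--Wiener bounds show that $\delta$ satisfies the hypotheses of Proposition \ref{darboux}. The Fourier transform of $\mathcal E+\delta$ is
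\[
\int\mathcal E(l)e^{ilt}\big(1-\widehat\varrho(t/\sqrt{\log l})\big)\,dl .
\]
For bounded $t$ only a bounded range of $l$ contributes, so it is smooth. As $\delta$ decreases rapidly at $-\infty$, we obtain $\widetilde\Theta\simeq_T\vartheta-\arg F$ for all $T$.

Apply Proposition \ref{darboux} with $\epsilon_n=0$. Since $\mu_0<0<\mu_1$, for almost all large $k$
\[
\pi\mathcal N(k)=\pi\lfloor\widetilde\Theta/\pi\rfloor=\widetilde\Theta-\frac\pi2-\Im\log(1-\widetilde R).
\]
The function $\log(1-\widetilde R)$ is holomorphic in the upper half of every half-strip, and is $O(|k|^{-2C+})$ on $\Im k=C>0$. Moving the contour shows that $\log(1-\widetilde R)\simeq_T0$. Lemma \ref{szego} completes the proof.
\endproof

The Dirac operators of \cite[\S5]{CM} are defined for $W_V$ in the same way as for $W$. Let $u_0$ be a solution of $Hu_0=0$ which is not a multiple of a real one. It has no zero, and with $w=u_0'/u_0$ one has $-H=(\partial_y+w)(\partial_y-w)$. Let
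\[
\Dirac=\begin{pmatrix}0&\partial_y+w\\ \partial_y-w&0\end{pmatrix}
\]
act on the pairs $(u_1,(\partial_y-w)u_2)$, where $u_1,u_2$ are finite sums of eigenfunctions of $H$. In these coordinates it is $(u_1,u_2)\mapsto(-Hu_2,u_1)$. We take its closure in the completion for the norm $(\|u_1\|^2+\||H|^{1/2}u_2\|^2)^{1/2}$. This is an orthogonal sum of normal $2\times2$ matrices. Its spectrum is simple and consists of the square roots of the eigenvalues of $W_V$.

\section{Ultraviolet behavior and the zeros of zeta}\label{sectzeta}

From now on $\lambda=\sqrt2$ and $E=2k$.

\begin{thm}\label{thmmain}
There is a real $V\in C^\infty([\sqrt2,\infty))$, with $V=O(x^{3/2+\epsilon})$ for every $\epsilon>0$, such that $W+V$ is selfadjoint under \eqref{bc} and $2\Dirac$ has discrete simple spectrum in $\R\cup i\R$, whose imaginary eigenvalues $\pm iE_n$ have the following properties.\newline
$(i)$ The trace formula \eqref{main} holds, with $\Phi\in C^\infty(\R)$ vanishing to infinite order at $0$.\newline
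$(ii)$ For every $f\in C_c^\infty(\R)$, as $T\to+\infty$,
\[
\sum_n\widehat f(E_n-T)=\sum_\gamma\widehat f(\gamma-T)+O(T^{-\infty}).
\]
$(iii)$ As $t\to0+$, one has $2\sum_ne^{-tE_n^2}=\sum_\gamma e^{-t\gamma^2}+O(t^\infty)$.\newline
$(iv)$ $N(E)=\frac E{2\pi}\big(\log\frac E{2\pi}-1\big)+O(\log\log\log E)$.
\end{thm}

\proof
Take $\vartheta(k)=\theta(2k)+3\pi/2$, which satisfies \eqref{data1} by Stirling's formula. Take the pairs $(m^{-1/2},\log m)$, where $m$ runs over the integers $p^{2^i}$. By Theorem \ref{general} and \eqref{euler}, the odd extension of $N$ is, for each $T$,
\[
N(E)=\frac{\theta(E)}\pi+\operatorname{sign}E-\frac1\pi\sum_{\log n\le T}\frac{\Lambda(n)}{\sqrt n\log n}\sin(E\log n)+\mathcal R_T(E),
\]
where $\widehat{\mathcal R_T}$ is smooth on $(-T,T)$. Integrate $\widehat f$ against $dN$ and compare with \eqref{weil}. This gives \eqref{main}, with
\[
\Phi(t)=2-2\cosh(t/2)-it\,\widehat{\mathcal R_T}(t)\qquad(|t|<T).
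\]
So $\Phi$ is smooth, real and even, and $\Phi(0)=0$.

To remove the other Taylor coefficients we use the $\epsilon_n$ of Proposition \ref{darboux}. Replacing $E_n$ by $E_n^*=E_n+2\epsilon_n$ adds a smooth even function to $\Phi$, and adds $2(-1)^m\sum(E_n^{*2m}-E_n^{2m})$ to $\Phi^{(2m)}(0)$. At step $m=1,2,\dots$, choose $m$ of the numbers $E_n^2$ not yet moved, asymptotic to $X,2X,\dots,mX$ with $X$ large. Add a constant $c$ to the monic polynomial having these roots. By Newton's identities the power sums of order less than $m$ are unchanged, and the $m$th changes by $-mc$. Choose $c$, which does not depend on $X$, so that $\Phi^{(2m)}(0)$ becomes $0$. For large $X$ the roots stay real, and the displacements are $\epsilon_n=O(k_n^{1-2m})$. We can thus arrange that $\sum|\epsilon_n|k_n^{m-1/2}\le2^{-m}$ over the indices of step $m$. The resulting sequence is allowed in Proposition \ref{darboux}. This proves $(i)$, and $(iv)$ follows from Theorem \ref{general}.

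For $(ii)$ apply \eqref{main} to $f(t)e^{-iTt}$. For $(iii)$ write $e^{-tE^2}=\widehat{f_t}(E)$ with $f_t$ Gaussian, and let $\chi_*\in C_c^\infty(\R)$ equal $1$ near $0$. By $(i)$, $\int\chi_*f_t\Phi=O(t^\infty)$. The Fourier transform of $(1-\chi_*)f_t$ is $O(t^\infty\br E^{-2})$ in $|\Im E|\le\frac12$, so it contributes $O(t^\infty)$ to both sums.
\endproof

We turn to the optimality of the exponent. In the rest of this section $V$ is any real measurable function with $|V|\le Cx^{3/2}$. We consider any selfadjoint realization of $W+V$ in $L^2(\sqrt2,\infty)$ whose negative spectrum is a discrete sequence $-E_n^2/4$. Let $\mathfrak n(T)$ be the number of $E_n$ in $[T,T+1]$. The next proof exploits the fact that a transmission coefficient has modulus at most $1$, an idea taken from Deift and Killip \cite{DK}.

\begin{lem}\label{deficit}
One has $\displaystyle\int_X^{2X}\Big(\frac{\log T}{2\pi}-\mathfrak n(T)\Big)_+dT=O(X)$.
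\end{lem}

\proof
Put $K=X/2$ and $y_1=\log K-j$, where $0\le j\le\log K-2$. On $[1,y_1]$ write $q=-z^2+q_1$, with $q_1=O(z^{3/2})$. Let $k$ lie in the closed upper half-disk with diameter $[K/2,4K]$, and put $p=\sqrt{k^2+z^2}$. Then $\Re p\asymp|p|\asymp K$, $\Im p\ge c\,\Im k$ and $p'=O(z)$.

Let $u$ solve $Hu=k^2u$ with $u=1$ and $u'=-ip$ at $y=1$. By Green's formula $\Im(u'\bar u)<0$ on $[1,y_1]$. Hence $r=(u'+ipu)/(u'-ipu)$ is bounded. It satisfies
\[
r'=2ipr+\frac{r-1}{2ip}\big(q_1+ip'-(q_1-ip')r\big),\qquad r(1)=0,
\]
so $|r|\le Cz^{3/2}/(K\Im k)$. Moreover
\begin{equation}\label{loga}
\Big[\log\frac{u'-ipu}{\sqrt p}\Big]_1^{y_1}=-i\int_1^{y_1}\Big(p-\frac{q_1}{2p}\Big)dy+L(k),\qquad L=\int_1^{y_1}\frac{q_1-ip'}{2ip}\,r\,dy .
\end{equation}
The function $L$ is holomorphic, and $|L|\le Ce^{-3j}K/\Im k$. For real $k$ the Wronskian shows that $|u'-ipu|^2(1-|r|^2)/p$ is constant in $y$, so $\Re L\ge0$.

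On the semicircle one has $|(k-K/2)(4K-k)|=\frac72K\Im k$. For large $C'$ the function
\[
L_1=K^{-2}(k-K/2)(4K-k)L+C'e^{-3j}
\]
therefore has positive real part on the boundary of the half-disk, and hence inside. So $|L_1|^{1/2}\le\sqrt2\,\Re L_1^{1/2}$. Integrate this against the harmonic measure of the point $(2+i)K$, where $L_1=O(e^{-3j})$. We get $\int_K^{3K}|L|^{1/2}dk\le CKe^{-3j/2}$. Thus $|L|\le1$ on $[K,3K]$, outside a set of measure at most $CKe^{-3j/2}$.

The number of Dirichlet eigenvalues below $k^2$ on $[1,y_1]$ is $-\frac1\pi[\arg u]_1^{y_1}+O(1)$. Since $u'/u-ip$ stays in the lower half-plane, it can be computed from \eqref{loga} up to $O(1)$. The $k$-derivative of $\int_1^{y_1}(p-q_1/2p)\,dy$ is $y_1+O(1)$. Decoupling at $1$ and $y_1$ changes the resolvent by an operator of bounded rank. It follows that
\[
\mathfrak n(T)\ge\frac{\log X-j}{2\pi}-C
\]
for $T\in[X,2X]$, outside a set of measure at most $CXe^{-3j/2}$. For $j>\log K-2$ the inequality is trivial. Summation over the integers $j\ge0$ gives the lemma.
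\endproof

\begin{thm}\label{thmsharp}
If $V=O(x^{3/2})$, then for every realization as above there is $f\in C_c^\infty(\R)$ such that
\[
\sum_n\widehat f(E_n-T)-\sum_\gamma\widehat f(\gamma-T)
\]
does not tend to $0$ as $T\to\infty$. In particular \eqref{main} fails for every smooth $\Phi$.
\end{thm}

\proof
Let $\varrho\ge0$ be even, with $\int\varrho=1$ and $\widehat\varrho\in C_c^\infty(\R)$. For $L\ge1$ put $\varrho_L(E)=L\varrho(LE)$ and $\widehat f=1_{[0,1]}*\varrho_L$. The first sum equals $\mathfrak n*\varrho_L(T)$. By Lemma \ref{deficit} and convexity, the mean of $\big(\frac{\log T}{2\pi}-\mathfrak n*\varrho_L\big)_+$ over $[X,2X]$ is bounded independently of $L$. By \eqref{weil} the second sum is $\frac1{2\pi}\log\frac T{2\pi}-S_L(T)+o(1)$, where
\[
S_L(T)=\frac2\pi\sum_n\frac{\Lambda(n)\sin(\frac12\log n)}{\sqrt n\log n}\,\widehat\varrho\Big(\frac{\log n}L\Big)\cos\big((T+\tfrac12)\log n\big).
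\]
Suppose that the difference tends to $0$ for every $L$. Then the mean value of $(S_L)_+$ is bounded independently of $L$. Since $S_L$ has mean $0$, the same holds for $|S_L|$.

By the Kronecker--Weyl theorem, $S_L$ is distributed as a sum, indexed by the primes, of independent, centered and uniformly bounded random variables. Its variance $\Sigma_L^2$ tends to infinity with $L$, because $\sum_p\sin^2(\frac12\log p)/p$ diverges by the prime number theorem. Its fourth moment is $O(\Sigma_L^4+\Sigma_L^2)$. By H\"older's inequality the mean of $|S_L|$ is at least $c\Sigma_L$ for large $L$, a contradiction.
\endproof

\section{Final remarks}\label{sectrems}

\subsection{Other $L$-functions}
Theorem \ref{general} applies to the $L$-function of any self-dual cuspidal representation of $GL_d$ over $\mathbb Q$, with conductor $\mathfrak q$ and local parameters $\alpha_{p,j}$. One takes $\lambda^2=2d\,\mathfrak q^{-1/d}$, $E=2k/d$, and the pairs
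\[
\big((\alpha_{p,j}\,p^{-1/2})^{2^i},\ 2^id^{-1}\log p\big).
\]
The angular function of the gamma factor satisfies \eqref{data1} by Stirling's formula. Condition \eqref{data2} follows from the bound $|\alpha_{p,j}|\le p^{1/2-1/(d^2+1)}$ of \cite{RS}. The explicit formula of this $L$-function is thus, up to a smooth function, the trace formula of a prolate operator with a potential $O(x^{3/2+})$.

\subsection{Scope of the result}
The potential $V$ is not unique, and we do not claim that $W_V$ retains the commutation with the Fourier transform or with the projection on Sonin's space. Theorem \ref{thmmain} compares the two spectra at every fixed resolution, and does not identify individual eigenvalues with zeros. The equality $\Phi=0$ would imply the Riemann hypothesis by Weil's criterion, but our construction gives no control of $\Phi$ away from the origin beyond its smoothness.

\end{document}
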